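# Exact reconstruction limit and error law of maximum entropy method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the error of the maximum entropy method (MEM) depends on the default model, for noiseless Gaussian measurements of binary or gray-level signals. The known phase diagram of this problem rests on numerical solutions of replica equations. We derive it in closed form and with proofs. For a binary signal and any fixed positive default model, reconstruction becomes exact at compression ratio $\alpha=1/2$. The mean squared error (MSE) vanishes there as $1/[4\log(1/(1/2-\alpha))]$, whatever the default model and the sparsity. When default values scale as powers of a small floor $\delta$, a further phase opens below this point. There the MSE is asymptotic to $C\delta^{2\gamma_N}$, at any relative speed of the limits $N\to\infty$ and $\delta\to0$. We obtain the constant $C$, the limit of the exponent $\gamma_N$, and its Gaussian fluctuation. We also show that a suitable default model gives MEM a strictly lower threshold than $L_1$-norm regularization at every sparsity.

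## I. Introduction

Among all signals compatible with the data, the maximum entropy method (MEM) selects the one closest in relative entropy to a prior guess called the default model. It is a standard tool in spectral estimation [1], image restoration [2], quantum Monte Carlo calculations [3] and radio interferometry [4]. Its advantage for nearly black objects has long been recognized [5].

Its main competitor, $L_1$-norm regularization, has a well-understood reconstruction limit [6], including for binary signals [7–9]. Hitomi and Ohzeki [10] began the corresponding study of MEM. They derived replica-symmetric equations for binary signals and solved them numerically for two default models. They reported transition points that depend on the sparsity, and an accuracy no better than that of $L_1$-norm regularization.

A separate line of work treats a fixed matrix and a default value $\delta\to0$. The entropic solution then approaches a solution of a linear program at a rate polynomial in $\delta$ [11,12]. The same problem describes the training of diagonal linear networks [13,14]. The sharpest result we know is that of Matt and Stöger [15], who identified the exponent with a null-space constant of the matrix. Their upper and lower bounds on the $L_1$ error differ by a factor at least equal to the number of zeros of the signal. Their lower bound also requires $\delta$ to be polynomially small in that number. For random matrices, fixed-point equations at fixed $\delta$ were obtained by mean-field methods [16]. These results do not give the asymptotic law of the error when the system is large and the default is small.

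In this paper, we prove that law, including its exponent, its prefactor and its sample-to-sample fluctuation. We also find a universal logarithmic singularity at the transition to exact reconstruction. Along the way we prove the replica-symmetric formula, with one correction. That formula and the location of the exact transition follow from established tools. The new contributions are Results 1(c), 2 and 3.

Section II describes the problem and the tools. Section III presents the phase diagram and the error laws, Sec. IV compares MEM with $L_1$-norm regularization, and Sec. V concludes. The proofs are in the Appendices.

## II. Method

### A. Problem settings

We observe
$$y=Ax^0,\tag{1}$$
where $A\in\mathbb R^{M\times N}$ has independent $\mathcal N(0,1/N)$ entries, $M=\lfloor\alpha N\rfloor$ and $0<\alpha<1$. The MEM estimate $\hat x$ is the unique solution of
$$\min_{x\in[0,1]^N}\ -S(x;w)=\sum_i\Big(x_i\log\frac{x_i}{w_i}-x_i+w_i\Big)\quad\text{subject to}\quad y=Ax.\tag{2}$$
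We write the default model as
$$w_i=b_i\,\delta^{a_i},\qquad 0<\delta<1,\qquad \Lambda=\log(1/\delta).\tag{3}$$

The triples $(x_i^0,a_i,b_i)$, called *types*, are i.i.d. and independent of $A$. Their common law has finite support in $[0,1]\times\mathbb R\times(0,\infty)$, and $P(x^0=0)>0$. We call an element *gray* if $0<x^0<1$, and set
$$\rho=P(x^0\ne0),\qquad \alpha_0=\tfrac12\big[1+P(0<x^0<1)\big].\tag{4}$$
Thus $\alpha_0=1/2$ for binary signals. Let $d$ be the smallest nonzero value taken by $x^0$ or $1-x^0$. For binary signals $d=1$.

We use $\langle z,z'\rangle=N^{-1}\sum_iz_iz_i'$ and $\|z\|^2=\langle z,z\rangle$, so that $\mathrm{MSE}=\|\hat x-x^0\|^2$. The Euclidean norm is $|z|$. The symbol $\mathbb E$ averages over one type and an independent $t\sim\mathcal N(0,1)$. "With high probability" (w.h.p.) refers to $N\to\infty$.

### B. Deviation model

In the deviation model of Ref. [10], the signal is binary, with $w_i=1$ on the ones and $w_i=\varepsilon>0$ on the zeros. It is an example of a fixed positive default model.

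### C. Flipping model

Let $\xi_i$ be a copy of the binary element $x_i^0$, flipped with probability $\eta$, where $0<\rho,\eta<1$. Reference [10] takes $w_i=\xi_i$. However, $w_i=0$ forces $x_i=0$, so a single flip from one to zero then rules out exact recovery. We therefore introduce a floor,
$$w_i=\delta^{1-\xi_i},$$
and study $\delta\to0$. The flat default $w_i=\delta$ is another special case of Eq. (3).

### D. Gaussian comparison

Let $K(x^0)$ be $[0,\infty)$, $(-\infty,0]$ or $\mathbb R$ when $x^0$ is zero, one or gray, respectively. Let $\Pi$ be the projection onto it. We use the same symbols for the product cone in $\mathbb R^N$ and its projection. We put
$$\zeta=\mathbf 1\{x^0=0\},\qquad m(z)=\langle\zeta,z\rangle,\qquad \mathcal X=[0,1]^N-x^0\subset K.$$

Two known results replace the replica trick. We apply both conditionally on the types.

The first is the Gaussian min–max theorem [17,18]. Take independent standard Gaussian vectors $g\in\mathbb R^N$ and $h\in\mathbb R^M$, and define
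$$r=|h|/\sqrt N,\qquad \mathcal E=\{z:\langle g,z\rangle\ge r\|z\|\}.$$
Note that $r\to\sqrt\alpha$. For compact $T\subset\mathbb R^N$,
$$P(T\cap\ker A\ne\emptyset)\le2P(T\cap\mathcal E\ne\emptyset).\tag{5a}$$
If $T$ is also convex,
$$P(T\cap\ker A=\emptyset)\le2P(T\cap\mathcal E=\emptyset).\tag{5b}$$
These follow by applying the theorem to $\min_{z\in T}\max_{|p|\le1}p^T\sqrt N Az$, whose auxiliary problem is $\min_{z\in T}(|h||z|-g^Tz)_+$, and letting the comparison level decrease to zero.

The second comes from conic integral geometry [19,20]. To each polyhedral cone $\mathcal C\subset\mathbb R^N$ belongs a random variable $V\in\{0,\dots,N\}$ whose law is given by the intrinsic volumes of $\mathcal C$. The squared Euclidean length of the projection of $g$ onto $\mathcal C$ has the law of a chi-square variable with $V$ degrees of freedom. Moreover, the Crofton formula and its interlacing inequality give
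$$P(V\ge M+1)\le P(\mathcal C\cap\ker A\ne\{0\})\le P(V\ge M).\tag{6}$$

## III. Phase diagram

### A. Fixed default model

**Result 1.** *Let the default model be fixed and positive.*

*(a) Given a signal with at least one zero and $k<M$ gray elements,*
$$P(\hat x=x^0)=2^{-(N-k-1)}\sum_{j=0}^{M-k-1}\binom{N-k-1}{j}.\tag{7}$$
*In particular, reconstruction is exact w.h.p. for $\alpha>\alpha_0$.*

*(b) Let $\alpha<\alpha_0$, let $W$ be Lambert's function, and put*
$$x^*=\min\Big\{1,\ \theta\,W\Big(\frac w\theta\,e^{(x^0+\tau t)/\theta}\Big)\Big\}.\tag{8}$$
*The equations*
$$\alpha\tau^2=\mathbb E(x^*-x^0)^2,\qquad \alpha=\mathbb E\Big[\mathbf 1\{x^*<1\}\frac{x^*}{x^*+\theta}\Big]\tag{9}$$
*have exactly one solution with $\tau,\theta>0$. The MSE converges in probability to $\mathrm{MSE}_\infty=\alpha\tau^2$.*

*(c) As $\alpha\uparrow\alpha_0$,*
$$\mathrm{MSE}_\infty\sim\frac{\alpha_0\,d^2}{2\log[1/(\alpha_0-\alpha)]}.\tag{10}$$
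*The same law holds for the largest squared error among all $x\in[0,1]^N$ with $Ax=y$, with $N\to\infty$ taken first.*

Equation (7) is Wendel's probability that the constraints alone determine the signal [21,22]. It applies to MEM because a minimizer of relative entropy has the largest support that the constraints allow [23].

Equations (8) and (9) correspond to the saddle-point equations of Ref. [10], with $\theta=1/\tilde Q$ and $\tau=\sqrt{\tilde\chi}/\tilde Q$. The factor $\mathbf 1\{x^*<1\}$ is absent from the equation for $\chi$ printed there. It is needed because a saturated element does not respond to the local field.

For the deviation model, the transition is therefore at $\alpha=1/2$ for all $\rho<1$ and $\varepsilon>0$. It does not shift with the sparsity, although a contour of fixed small MSE may do so. The transition is continuous, but slower than any power. By part (c), just below it the entropy selects a point that is asymptotically as bad as any admissible point.

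### B. Vanishing default model

We now let $\delta\to0$. We assume that the default model pulls some elements away from their true values:
$$P(x^0>0,\ a>0)+P(x^0<1,\ a<0)>0.\tag{11}$$
This holds for the flipping model, and for the flat default when $\rho>0$. For $\gamma\ge0$, put $a_\gamma=a-\gamma\zeta$ and
$$\phi(\lambda,\gamma)=\mathbb E\big[\Pi(t-\lambda a_\gamma)^2\big],\qquad \Phi(\gamma)=\min_{\lambda\ge0}\phi(\lambda,\gamma),\qquad \alpha_c=\Phi(0).\tag{12}$$

For $\alpha_c<\alpha<\alpha_0$, the equation $\Phi(\gamma)=\alpha$ has a unique solution $\gamma>0$, with a unique minimizer $\lambda>0$ (Appendix C). At this point define
$$u=\Pi(t-\lambda a_\gamma),\qquad \bar m=\mathbb E[\zeta u],\qquad B=\exp\Big(-\frac{\mathbb E[cu+\zeta u\log u]}{\bar m}\Big),\tag{13}$$
where $c=-\log b$ on the zeros and $c=\log(x^0/b)$ elsewhere. We also need the value of a linear program that does not involve $\delta$:
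$$\gamma_N=\inf\{\langle a,z\rangle:\ z\in K,\ Az=0,\ m(z)=1\}.$$

**Result 2.** *Assume Eq. (11), and let $\delta=\delta_N$ tend to zero at an arbitrary rate.*

*(a) If $\alpha<\alpha_c$, the MSE exceeds a positive constant w.h.p.*

*(b) If $\alpha_c<\alpha<\alpha_0$, then in probability*
$$\frac{\mathrm{MSE}}{\alpha B^2\,\delta^{2\gamma_N}}\to1.\tag{14}$$
*The empirical law of the pairs $\big(\text{type}_i,\,(\hat x_i-x_i^0)/(B\delta^{\gamma_N})\big)$ converges in probability to the law of $(\text{type},u)$ in the Wasserstein distance $\mathcal W_2$. Moreover,*
$$\sqrt N(\gamma_N-\gamma)\Rightarrow\mathcal N(0,\sigma^2),\qquad \sigma^2=\frac{\alpha(1-\alpha)+\lambda^2\,\mathbb E[a_\gamma^2u^2]}{4\lambda^2\bar m^2}.\tag{15}$$

*(c) If $\alpha>\alpha_0$, reconstruction is exact w.h.p.*

Thus a power-law phase lies between failure and exact reconstruction whenever $\alpha_c<\alpha_0$. If $\Lambda/\sqrt N\to\Lambda_0<\infty$, Eqs. (14) and (15) give
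$$\log\frac{\mathrm{MSE}}{\alpha B^2\delta^{2\gamma}}\Rightarrow\mathcal N(0,4\Lambda_0^2\sigma^2).\tag{16}$$
The MSE is self-averaging, and asymptotic to $\alpha B^2\delta^{2\gamma}$, when $\log(1/\delta)\ll\sqrt N$. It becomes log-normal when $\log(1/\delta)$ is of order $\sqrt N$. A saddle-point calculation at $N=\infty$ cannot detect this crossover.

### C. Flipping model

Let $\psi(\mu)=\mathbb E(t+\mu)_+^2$. For the flipping model, Eq. (12) reads
$$\phi(\lambda,\gamma)=\frac{\rho(1-\eta)}2+\rho\eta\,\psi(\lambda)+(1-\rho)\eta\,\psi(\lambda\gamma)+(1-\rho)(1-\eta)\,\psi\big(-\lambda(1-\gamma)\big).\tag{17}$$
By Eq. (C1), the power-law phase exists exactly when $\rho+\eta<1$. The exponent $\gamma$ grows linearly from zero at $\alpha_c$. It tends to $(1-\rho-\eta)/(1-\rho)$ as $\alpha\uparrow1/2$, beyond which the error is exactly zero.

### D. Signed signals

The same law holds in the setting of Ref. [15]. Let $x^0$ take finitely many real values, with $0<\rho<1$. Subject only to $y=Ax$, we minimize
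$$\sum_iH(x_i),\qquad H(x)=x\operatorname{arsinh}\frac{x}{2\delta}-\sqrt{x^2+4\delta^2}.\tag{18}$$
This is MEM for the positive and negative parts of $x$ with flat default $\delta$ [24]. It also characterizes the limit of gradient flow in a two-layer diagonal linear network [13]. For $\rho<\alpha<1$, define $\mu,\varrho>0$ by
$$\alpha=\rho+2(1-\rho)P(t>\mu),\qquad \varrho^2=\frac{\rho\,\mu}{2(1-\rho)\,\mathbb E(t-\mu)_+}.\tag{19}$$
The condition $\varrho<1$ says that $\alpha$ lies above the usual $L_1$ threshold [6].

**Result 3.** *Let $\varrho<1$ and $\delta_N\to0$. Then Eqs. (14) and (15) hold with $\gamma=1-\varrho$ and*
$$\gamma_N=1-\sup_{0\ne z\in\ker A}\frac{-\sum_i\operatorname{sgn}(x_i^0)z_i}{\sum_i\zeta_i|z_i|},$$
$$\log B=\varrho\,\mathbb E\big[\log|x^0|\ \big|\ x^0\ne0\big]-\frac{\mathbb E[(t-\mu)_+\log(t-\mu)_+]}{\mathbb E(t-\mu)_+}.\tag{20}$$
*In Eq. (15), take $\lambda=\mu/\varrho$ and $\bar m=\rho\lambda/\varrho$. On the nonzero elements take $a_\gamma^2=1$ and $u=t-\lambda\operatorname{sgn}x^0$. On the zeros take $a_\gamma^2=\varrho^2$ and $u=\operatorname{sgn}(t)(|t|-\mu)_+$.*

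The supremum is the null-space constant of Ref. [15]. For Gaussian matrices, Result 3 gives its limit and its fluctuation. It also replaces bounds separated by a factor growing with $N$ by an asymptotic equality.

## IV. Comparison with $L_1$-norm regularization

For binary signals, box-constrained $L_1$-norm regularization has the threshold [7–9]
$$\alpha_{L_1}(\rho)=\min_{\mu\ge0}\big[\rho\,\psi(\mu)+(1-\rho)\psi(-\mu)\big].\tag{21}$$
It equals $1/2$ for $\rho\ge1/2$ and is smaller otherwise. By Eq. (12), MEM with the flat default has exactly this threshold.

For the flipping model, put $q=P(\xi=0)=\rho\eta+(1-\rho)(1-\eta)$ and $p_j=P(x^0=1\mid\xi=j)$. Equation (17) gives
$$\alpha_c=\frac{1-q}2+q\,\alpha_{L_1}(p_0).\tag{22}$$
As $\rho\to0$, we have $\alpha_c\to\eta/2$ while $\alpha_{L_1}\to0$, so the $L_1$ method is better for very sparse signals. For $\rho\ge1/2$ and $\eta<1-\rho$, however, $\alpha_c<1/2=\alpha_{L_1}$. Once the floor is included, the unfavorable conclusion of Ref. [10] for dense signals is reversed in this range.

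The disadvantage for sparse signals can also be removed. Let $\alpha_*(p)$ be the minimum of $p\psi(\mu)+(1-p)\psi(-\mu)$ over all real $\mu$, attained at $\mu(p)$. Minimizing Eq. (12) separately for $\xi=0$ and $\xi=1$ shows that the best default of the form $\delta^{a(\xi)}$ has $a(\xi)=\mu(p_\xi)$.

Suppose $\eta\ne1/2$, so that $p_0\ne p_1$. The stationarity condition $p/(1-p)=\psi'(-\mu)/\psi'(\mu)$ shows that $\mu(p_0)\ne\mu(p_1)$. At least one of them is nonzero, so Eq. (11) holds. Forcing a common value of $\mu$ strictly raises the sum of the two minima, and hence
$$\alpha_c=q\,\alpha_*(p_0)+(1-q)\,\alpha_*(p_1)<\alpha_*(\rho)\le\alpha_{L_1}(\rho)\tag{23}$$
for every $0<\rho<1$.

This gain comes from the information in $\xi$. It is the gain familiar from weighted $L_1$ minimization [25,26], to which small nonuniform defaults are known to lead [27,28]. Result 2 gives the price of using the entropy instead of those weights: a residual error $\alpha B^2\delta^{2\gamma_N}$, which decays very slowly near $\alpha_c$.

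## V. Conclusion

We obtained the phase diagram of MEM in closed form. A fixed positive default model affects neither the location of the exact transition nor its logarithmic singularity. A default model with a vanishing floor can open a power-law phase, for which we determined the threshold, exponent, prefactor and fluctuation. With an informative and suitably scaled default, this threshold lies below that of unweighted $L_1$-norm regularization.

Our proofs assume Gaussian matrices, noiseless data and finitely many types. Observation noise and structured measurements are natural next problems.

## Appendix A: Derivation of Eq. (7)

Put $F(z)=[S(x^0;w)-S(x^0+z;w)]/N$. The error $\hat z=\hat x-x^0$ minimizes $F$ on $\mathcal X\cap\ker A$. Direct expansion gives, for $z\in\mathcal X$,
$$F(z)=\Lambda\langle a,z\rangle+J(z)-m(z)+R(z),\qquad J(z)=\langle c,z\rangle+\langle\zeta,z\log z\rangle.\tag{A1}$$
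The remainder $R$ is $N^{-1}$ times the sum of $(x_i^0+z_i)\log(1+z_i/x_i^0)-z_i$ over the nonzero elements. Hence $0\le R(z)\le\|z\|^2/d$. For $s>0$,
$$J(sz)=sJ(z)+m(z)\,s\log s.\tag{A2}$$

If $K\cap\ker A=\{0\}$, then $\hat z=0$. Otherwise take a nonzero $z\in K\cap\ker A$. We claim that, almost surely, $\ker A$ then meets the interior of $K$.

If it did not, separation would give a nonzero $p$ lying in both the row space of $A$ and the polar cone $K^\circ$. Since $p_iz_i\le0$ for all $i$ and $p^Tz=0$, the supports of $p$ and $z$ would be disjoint. Almost surely all $M\times M$ minors of $A$ are nonzero. The two supports therefore have at least $N-M+1$ and $M+1$ elements, a contradiction.

An interior point $z$ has $m(z)>0$. By Eqs. (A1) and (A2), $F(sz)<0$ for small $s$, so $\hat z\ne0$. Thus recovery is exact if and only if $K\cap\ker A=\{0\}$, almost surely.

Project out the $k$ gray columns, and reverse the signs of the columns with $x_i^0=1$. The condition becomes that $N-k$ independent standard Gaussian points in $\mathbb R^{M-k}$ do not contain the origin in their convex hull. Wendel's theorem [21] gives Eq. (7). This argument holds for every positive $w$, so it also proves Result 2(c).

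## Appendix B: Derivation of Eqs. (9) and (10)

We first consider square-integrable functions $z(\text{type},t)$. We define $F$, $\mathcal X$, $m$ and $\|\cdot\|$ for them by replacing site averages with $\mathbb E$. The single-site problem is
$$\min F(z)\quad\text{subject to}\quad z\in\mathcal X,\quad \mathbb E[tz]\ge\sqrt\alpha\,\|z\|.\tag{B1}$$

### 1. Solution of the single-site problem

The feasible set is closed, bounded and convex. The function $F$ is continuous and strongly convex, since the entropy term has second derivative $1/x\ge1$. There is therefore a unique minimizer $z^*$.

The function $v=\Pi t$ satisfies $\mathbb E[tv]=\|v\|^2=\alpha_0>\alpha$. Truncating and rescaling it gives $z^\circ\in\mathcal X$ that satisfies the constraint strictly and has $m(z^\circ)>0$. By Eq. (A2), $F(sz^\circ)<0$ for small $s$, so $z^*\ne0$.

Strict feasibility provides a Lagrange multiplier $\nu\ge0$. If $\nu=0$, then $z^*=\min(w,1)-x^0$ does not depend on $t$, and it violates the constraint. Hence $\nu>0$ and the constraint is active.

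Set $\tau=\|z^*\|/\sqrt\alpha$ and $\theta=\tau/\nu$. The norm is differentiable at $z^*$, so optimality says that $z^*$ minimizes $F(z)-\mathbb E[pz]$ on $\mathcal X$, where
$$p=(\tau t-z^*)/\theta.$$
Pointwise, $x^*=x^0+z^*$ solves $x+\theta\log(x/w)=x^0+\tau t$ and is clipped at one. This is Eq. (8). The active constraint reads $\mathbb E[tz^*]=\alpha\tau$, and Gaussian integration by parts turns it into the second of Eqs. (9).

Conversely, any solution of Eq. (9) satisfies these optimality conditions, so it yields the same $z^*$ and $\tau$. The pointwise equation on the zeros then fixes $\theta$.

### 2. Convergence of the MSE

Let $F^*$ be the minimum in Eq. (B1). Let $z^*$ and $p$ now denote the vectors obtained by evaluating these functions at $(\text{type}_i,g_i)$. The law of large numbers gives $F(z^*)\to F^*$, $\|z^*\|\to\sqrt\alpha\,\tau$ and $\langle p,z^*\rangle\to0$.

For $z\in\mathcal X\cap\mathcal E$ we have $\theta\langle p,z\rangle\ge(\tau r-\|z^*\|)\|z\|\ge-o_P(1)$. Strong convexity therefore gives, uniformly on $\mathcal X\cap\mathcal E$,
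$$F(z)\ge F^*+\tfrac12\|z-z^*\|^2-o_P(1).$$
Fix $\kappa>0$. By Eq. (5a), w.h.p. no $z\in\mathcal X\cap\ker A$ has both $F(z)\le F^*+\kappa^2$ and $\big|\|z\|-\sqrt\alpha\,\tau\big|\ge2\kappa$.

On the other hand, a convex combination of $z^*$ and $z^\circ$ with small weight on $z^\circ$ lies w.h.p. in $\mathcal E$ and in the convex set $\{z\in\mathcal X:F(z)\le F^*+\kappa^2\}$. By Eq. (5b), this set meets $\ker A$, so it contains $\hat z$. This proves Result 1(b).

### 3. Critical behavior

Put $\Delta=\alpha_0-\alpha$. The squared distance from $t$ to $\mathcal X/\tau$ is $1-\alpha_0+D(\tau)$, where
$$D(\tau)=\mathbb E\Big[\mathbf 1\{x^0<1\}\Big(t-\frac{1-x^0}\tau\Big)_+^2+\mathbf 1\{x^0>0\}\Big(t-\frac{x^0}\tau\Big)_+^2\Big].$$
This function increases strictly from $0$ to $\alpha_0$, and $\log D(\tau)\sim-d^2/(2\tau^2)$ as $\tau\to0$. Define $\tau_\Delta$ by $D(\tau_\Delta)=\Delta$. Then $\tau_\Delta^2\sim d^2/[2\log(1/\Delta)]$.

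The function $f=z^*/\tau$ satisfies $\|t-f\|^2=1-\alpha$. Hence $D(\tau)\le\Delta$, that is, $\tau\le\tau_\Delta$.

Let $f'$ be the projection of $t$ onto $\mathcal X/\tau_\Delta$. It also satisfies $\|t-f'\|^2=1-\alpha$. Therefore $2\mathbb E[tf']=\alpha+\|f'\|^2\ge2\sqrt\alpha\|f'\|$, and $\tau_\Delta f'$ is feasible in Eq. (B1).

Since $v$ is the projection of $t$ onto $K$ and $\|t-v\|^2=1-\alpha_0$, both $\|f-v\|^2$ and $\|f'-v\|^2$ are at most $\Delta$. Equations (A1) and (A2) then give, as $\Delta\to0$,
$$F(\tau f)=-[m(v)+o(1)]\,\tau\log(1/\tau),\qquad F(\tau_\Delta f')=-[m(v)+o(1)]\,\tau_\Delta\log(1/\tau_\Delta).$$
Optimality implies $\tau\log(1/\tau)\ge(1-o(1))\,\tau_\Delta\log(1/\tau_\Delta)$. Together with $\tau\le\tau_\Delta$, this gives $\tau\sim\tau_\Delta$, which is Eq. (10).

Finally, at finite $N$, a nonzero $z\in\mathcal X\cap\mathcal E$ with $\tau'=\|z\|/r$ satisfies $\|g-z/\tau'\|^2\le\|g\|^2-r^2\to1-\alpha$. The sets $\mathcal X/\tau'$ are nested, so w.h.p. this excludes all $\tau'\ge\tau_\Delta+\kappa$. By Eq. (5a), every admissible point has squared error at most $\alpha\tau_\Delta^2+o_P(1)$. This completes Result 1(c).

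## Appendix C: Derivation of Eqs. (14) and (15)

### 1. The function $\Phi$ and the failure phase

By Eq. (11), $\phi$ is strictly convex in $\lambda$ and diverges as $\lambda\to\infty$, uniformly in $\gamma\ge0$. Thus $\Phi$ is continuous and the minimizer is unique. We have
$$\partial_\lambda\phi=-2\mathbb E[a_\gamma u],\qquad \partial_\gamma\phi=2\lambda\,\mathbb E[\zeta u],\qquad \phi(0,\gamma)=\alpha_0.$$
The derivative $\partial_\lambda\phi(0,\gamma)$ is negative exactly when
$$\gamma<\gamma_{\max}=\frac{\mathbb E[a\zeta]-\mathbb E[a\mathbf 1\{x^0=1\}]}{P(x^0=0)}.\tag{C1}$$
For $0\le\gamma<\gamma_{\max}$, the minimizer is positive and $\Phi'=2\lambda\bar m>0$. For $\gamma\ge\gamma_{\max}$, $\Phi=\alpha_0$. This proves the existence and uniqueness of $(\gamma,\lambda)$. Since $u^2=u(t-\lambda a_\gamma)$, at that point
$$\mathbb E[a_\gamma u]=0,\qquad \mathbb E[tu]=\mathbb E[u^2]=\alpha.\tag{C2}$$

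Now suppose $\alpha<\alpha_c$. Let $u_0$ be the function $u$ at $\gamma=0$ and its minimizing $\lambda$. Optimality gives $\mathbb E[au_0]\le0$ and $\mathbb E[tu_0]=\mathbb E[u_0^2]=\alpha_c$. Add a small multiple of $-a\mathbf 1\{-a\in K\}$, which is nonzero by Eq. (11), then truncate and rescale. This gives $z\in\mathcal X$ with $\mathbb E[tz]>\sqrt\alpha\|z\|$ and $\mathbb E[az]<-\kappa$ for some $\kappa>0$.

By Eq. (5b), w.h.p. some $z\in\mathcal X\cap\ker A$ has $\langle a,z\rangle\le-\kappa$. On $\mathcal X$ we have $F=\Lambda\langle a,\cdot\rangle+O(1)$. Hence $\langle a,\hat z\rangle\le-\kappa/2$ for large $\Lambda$, and the Cauchy–Schwarz inequality proves Result 2(a).

From now on $\alpha_c<\alpha<\alpha_0$.

### 2. Stability of the linear program

Put $U=\Pi(g-\lambda a_\gamma)$. The vector $g-\lambda a_\gamma-U$ lies in $K^\circ$. Every $z\in K\cap\mathcal E$ with $\|z\|=1$ therefore satisfies
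$$\lambda\langle a_\gamma,z\rangle\ge\langle g-U,z\rangle\ge r-\|U\|+\frac{\|U\|}2\Big\|z-\frac U{\|U\|}\Big\|^2.\tag{C3}$$
Both $r$ and $\|U\|$ tend to $\sqrt\alpha$.

Let $\mathcal W(z)$ be the $\mathcal W_2$ distance between the empirical law of $(\text{type}_i,z_i)$ and the law of $(\text{type},u/\sqrt\alpha)$. It is 1-Lipschitz in $z$, and $\mathcal W(U/\|U\|)\to0$ in probability. For any $\kappa>0$, Eq. (C3) shows that the compact set
$$\Big\{z\in K:\ \|z\|=1,\ \langle a_\gamma,z\rangle\le\frac{\sqrt\alpha\,\kappa^2}{8\lambda},\ \mathcal W(z)\ge\kappa\Big\}$$
misses $\mathcal E$ w.h.p. By Eq. (5a), it misses $\ker A$ w.h.p. This has two consequences.

First, choose $\kappa$ so small that $\mathcal W(z)<\kappa$ implies $m(z)\ge m_0:=\bar m/(2\sqrt\alpha)$. Then, for a constant $\kappa_0>0$, w.h.p. every $z\in K\cap\ker A$ satisfies
$$\langle a_\gamma,z\rangle\ge\kappa_0\|z\|\quad\text{or}\quad m(z)\ge m_0\|z\|.\tag{C4}$$
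On the set $\mathcal Y=\{f\in K\cap\ker A:m(f)=1\}$, this gives
$$1\le\|f\|\le m_0^{-1}+\kappa_0^{-1}(\langle a,f\rangle-\gamma)_+.\tag{C5}$$
In particular, $\gamma_N$ is attained whenever $\mathcal Y$ is nonempty.

Second, let $f\in\mathcal Y$ be any random sequence with $\langle a,f\rangle\le\gamma+o_P(1)$. Then $\mathcal W(f/\|f\|)\to0$, and $m(f)=1$ fixes the normalization. The integrand of $J$ is continuous with at most quadratic growth. Thus, in probability,
$$\text{law of }(\text{type}_i,f_i)\to\text{law of }(\text{type},u/\bar m)\ \text{ in }\mathcal W_2,\qquad J(f)\to J^*:=-\log(B\bar m).\tag{C6}$$

### 3. Fluctuation of the exponent

Here we use the chi-square representation of $V$, as Goldstein, Nourdin and Peccati [29] did to obtain Gaussian profiles of phase transitions.

Fix $\omega\in\mathbb R$, and put $\gamma'=\gamma+\omega/\sqrt N$ and $\mathcal C=\{z\in K:\langle a_{\gamma'},z\rangle\le0\}$. By Eq. (C4), w.h.p. $\gamma_N\le\gamma'$ holds if and only if $\mathcal C\cap\ker A\ne\{0\}$.

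The polar cone of $\mathcal C$ is $K^\circ+\mathbb R_+a_{\gamma'}$. The squared length of the projection of $g$ onto $\mathcal C$ is therefore
$$X=\min_{\lambda'\ge0}\big|\Pi(g-\lambda'a_{\gamma'})\big|^2.$$
The function being minimized is convex in $\lambda'$. After division by $N$, it converges pointwise in probability to $\phi(\lambda',\gamma)$, so its minimizer tends to $\lambda$. By Eq. (C2), its derivative at $\lambda$ is $O_P(\sqrt N)$. Convexity then shows that setting $\lambda'=\lambda$ changes $X$ by $o_P(\sqrt N)$. Expanding in $\gamma'-\gamma$, we obtain
$$X=\sum_iU_i^2+2\lambda\bar m\,\omega\sqrt N+o_P(\sqrt N).$$
Hence $(X-\alpha N)/\sqrt N\Rightarrow\mathcal N(2\lambda\bar m\omega,\operatorname{Var}u^2)$.

We may realize $X$ as a chi-square variable with $V\le N$ degrees of freedom. Then $X-V=O_P(\sqrt N)$, so $V/N\to\alpha$. Given $V$, the characteristic function of $(X-V)/\sqrt N$ at $k$ is $\exp(-k^2V/N)+o(1)$, uniformly in $V$. Dividing the limiting characteristic function of $(X-\alpha N)/\sqrt N$ by $e^{-\alpha k^2}$ gives
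$$(V-\alpha N)/\sqrt N\Rightarrow\mathcal N(2\lambda\bar m\omega,\ \operatorname{Var}u^2-2\alpha).$$

To evaluate the variance, put $\mu=\lambda a_\gamma$. For each type, integration by parts gives
$$\mathbb E_tu^4=3\mathbb E_tu^2-\mu\,\mathbb E_tu^3,\qquad \mathbb E_tu^3=2\mathbb E_tu-\mu\,\mathbb E_tu^2.$$
Averaging over types and using Eq. (C2), we find
$$\operatorname{Var}u^2-2\alpha=\alpha(1-\alpha)+\lambda^2\mathbb E[a_\gamma^2u^2]>0.$$
Equation (6) now yields $P(\gamma_N\le\gamma+\omega/\sqrt N)\to P(\sigma t\le\omega)$. This is Eq. (15).

### 4. A trial direction

We construct $f'\in\mathcal Y$ such that
$$\Lambda(\langle a,f'\rangle-\gamma_N)\to0,\qquad \delta^{\gamma_N}\max_i|f_i'|\to0\tag{C7}$$
in probability. By passing to subsequences, it suffices to treat two cases. In both, $\gamma_N\ge\gamma/2$ w.h.p.

If $\Lambda>N^{1/8}$, take a minimizer of the linear program. By Eq. (C5), its entries are $O_P(\sqrt N)$, and Eq. (C7) follows.

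If $\Lambda\le N^{1/8}$, let $z\in K$ be the vector $U+\Lambda^{-2}\Pi g$ with its entries truncated at $\pm\Lambda$. By the Gaussian tail bound, truncation changes the vector by $o_P(\Lambda^{-2})$ in norm. The function $z\mapsto\langle g,z\rangle-r\|z\|$ is superadditive and $O_P(1)$-Lipschitz. At $U$ it is $O_P(N^{-1/2})$, by Eq. (C2). At $\Pi g$ it tends to $\alpha_0-\sqrt{\alpha\alpha_0}>0$. Since $\Lambda^{-2}\gg N^{-1/2}$, we have $z\in\mathcal E$ w.h.p.

Also $m(z)\to\bar m$ and $\langle a_\gamma,z\rangle=O_P(\Lambda^{-2})$. Thus $z/m(z)$ lies w.h.p. in the compact convex set
$$\{f\in K:\ m(f)=1,\ \langle a,f\rangle\le\gamma+\Lambda^{-3/2},\ \max_i|f_i|\le2\Lambda/\bar m\}.$$
By Eq. (5b), this set contains a point $f'\in\ker A$ w.h.p. Since $\gamma_N-\gamma=O_P(N^{-1/2})$, this point satisfies Eq. (C7).

### 5. The error law

For $f\in\mathcal Y$, define $G(f)=\Lambda(\langle a,f\rangle-\gamma_N)+J(f)$. Whenever $\delta^{\gamma_N}sf\in\mathcal X$, Eqs. (A1) and (A2) give
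$$\delta^{-\gamma_N}F(\delta^{\gamma_N}sf)=s\,[G(f)+\log s-1]+\delta^{-\gamma_N}R(\delta^{\gamma_N}sf).\tag{C8}$$

Take $f=f'$ and $s=e^{-J^*}$. By Eq. (C7), the resulting point lies in $\mathcal X$ w.h.p. By Eqs. (C6) and (C7), $G(f')\to J^*$ and the last term of Eq. (C8) is $O_P(\delta^{\gamma_N})$. Therefore
$$\delta^{-\gamma_N}F(\hat z)\le-e^{-J^*}+o_P(1).\tag{C9}$$

If $m(\hat z)=0$, Eq. (C4) would give $F(\hat z)\ge(\Lambda\kappa_0-\|c\|)\|\hat z\|\ge0$, contradicting Eq. (C9). So w.h.p. we can write $\hat z=\delta^{\gamma_N}\hat s\hat f$ with $\hat s>0$ and $\hat f\in\mathcal Y$.

Since $R\ge0$ and $\min_{s>0}s(G+\log s-1)=-e^{-G}$, Eqs. (C8) and (C9) imply $G(\hat f)\le J^*+o_P(1)$.

Put $e_N=\langle a,\hat f\rangle-\gamma_N\ge0$. We have $J(\hat f)\ge-\|c\|\|\hat f\|-1/e$. With Eq. (C5), this gives $G(\hat f)\ge(\Lambda-C)e_N-C$ w.h.p., for a constant $C$. Hence $e_N=O_P(1/\Lambda)$, and Eq. (C6) applies to $\hat f$. It follows that $G(\hat f)\ge J(\hat f)\to J^*$, so $G(\hat f)\to J^*$.

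Equations (C8) and (C9) now read
$$\hat s\,[J^*+o_P(1)+\log\hat s-1]\le-e^{-J^*}+o_P(1).$$
The function $s(J^*+\log s-1)$ is superlinear and attains its minimum $-e^{-J^*}$ only at $s=e^{-J^*}$. Thus $\hat s\to e^{-J^*}=B\bar m$. Combining this with Eq. (C6) gives the limiting empirical law. Its second moment gives Eq. (14).

## Appendix D: Derivation of Result 3

We repeat Appendices C2, C3 and C5 with $K=\mathcal X=\mathbb R^N$ and $m(z)=\langle\zeta,|z|\rangle$, where $|z|$ is now taken entrywise inside brackets. We replace $\langle a_{\gamma'},z\rangle$ by
$$\ell_{\gamma'}(z)=\langle\operatorname{sgn}x^0,z\rangle+(1-\gamma')\,m(z),$$
and $\langle a,z\rangle$ by $\ell_0(z)$. For $\gamma'<1$, this function is convex, positively homogeneous and piecewise linear.

The projection $\Pi(t-\lambda'a_{\gamma'})$ is replaced by $t-\lambda'\operatorname{sgn}x^0$ on the nonzero elements, and by soft thresholding at $\lambda'(1-\gamma')$ on the zeros. Thus
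$$\phi(\lambda',\gamma')=\rho(1+\lambda'^2)+2(1-\rho)\psi\big(-\lambda'(1-\gamma')\big).$$
Equation (19) gives $\partial_\lambda\phi=0$, $\phi=\alpha$ and $\partial_\gamma\phi=2\lambda\bar m$ at $(\lambda,\gamma)$, with $\bar m=\mathbb E[\zeta|u|]=\rho\lambda/\varrho$.

The vector $g-U$ belongs to $\lambda\,\partial\ell_\gamma(0)$, with subgradients taken for $\langle\cdot,\cdot\rangle$. This gives Eq. (C3), and hence Eqs. (C4)–(C6). The cone $\{\ell_{\gamma'}\le0\}$ is polyhedral, with polar $\bigcup_{\lambda'\ge0}\lambda'\partial\ell_{\gamma'}(0)$. Therefore $X$ has the same form as before. The two integration-by-parts identities hold on the zeros with $|u|$ in place of $u$ and $\mu=\lambda\varrho$. This proves Eq. (15).

It remains to check the expansion of $F(z)=N^{-1}\sum_i[H(x_i^0+z_i)-H(x_i^0)]$. On the zeros,
$$0\le H(z)-H(0)-\Big(|z|\log\frac{|z|}\delta-|z|\Big)\le2\delta,$$
because the middle expression increases from $0$ to $2\delta$ with $|z|$.

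On the nonzero elements, $H'(x^0)=\Lambda\operatorname{sgn}x^0+c+O(\delta^2)$, where $c=\operatorname{sgn}(x^0)\log|x^0|$. We absorb the $O(\delta^2)$ term into $c$, which does not affect any limit, and put $c=0$ on the zeros. The remainder of the first-order expansion lies between $0$ and $C\Lambda z^2$. For $|z|\le|x^0|/2$ this follows from $H''(x)\le1/|x|$, and otherwise from $|H'(x)|\le\Lambda+|x|$.

Consequently Eq. (A1) holds with $|z|\log|z|$ in $J$, and with $0\le R(z)\le2\delta+C\Lambda\|z\|^2$. Since $0<\gamma<1$, the last term of Eq. (C8) again vanishes at the trial point. There is no box constraint, so a minimizer for $\gamma_N$ serves as $f'$ for every rate of $\delta_N$.

Appendix C5 then proves Eq. (14), with $\log B=-\mathbb E[cu+\zeta|u|\log|u|]/\bar m$. Substituting $\mathbb E[cu]=-\rho\lambda\,\mathbb E[\log|x^0|\mid x^0\ne0]$ gives Eq. (20).
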